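\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Av}{Av}
\DeclareMathOperator*{\osc}{osc}

\title[A short proof of the $A_\infty$-property]{A short proof of the $A_\infty$-property\\ of parabolic measure for transversally independent coefficients}
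\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auscher, Egert and Nystr\"om proved that the parabolic measure of $\partial_t-\dv_{\lambda,x}A(x,t)\nabla_{\lambda,x}$ in the half-space $\{\lambda>0\}$ belongs to $A_\infty(\mathrm{d}x\dd t)$ for every real, bounded, measurable, elliptic matrix $A$. We give a short proof that uses neither the Kato square root estimate nor a Carleson measure criterion for $A_\infty$. By projecting onto gradients of solutions, we show that the conormal derivative acts on average like the derivative along a slowly varying vector field. The theorem then follows by integrating by parts the logarithm of a positive solution.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Dahlberg~\cite{Da} showed that the harmonic measure of a Lipschitz domain has a density obeying a reverse H\"older inequality in $L^2$. Jerison and Kenig~\cite{JK} obtained the same for real symmetric coefficients that are constant in a direction transversal to the boundary. Without symmetry the exponent $2$ is lost, but the $A_\infty$-property survives. This is due to Kenig, Koch, Pipher and Toro~\cite{KKPT} in the plane and to Hofmann, Kenig, Mayboroda and Pipher~\cite{HKMP} in all dimensions.

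The parabolic counterpart concerns the equation
\begin{equation}\label{eq}
\cH u:=\partial_tu-\dv_{\lambda,x}A(x,t)\nabla_{\lambda,x}u=0
\end{equation}
in $\R^{n+2}_+=\{(\lambda,x,t)\in\R\times\R^n\times\R:\lambda>0\}$, $n\ge1$. After work on the heat equation~\cite{FSa} and on symmetric time-independent coefficients~\cite{CNS}, Auscher, Egert and Nystr\"om~\cite{AEN} established the $A_\infty$-property for all real elliptic $A(x,t)$. Nystr\"om has recently applied their theorem to spatially periodic coefficients~\cite{N2}, and has shown that for time-dependent $A$ the exponent $2$ can fail even under symmetry~\cite{N3}.

To our knowledge, all earlier proofs that cover non-symmetric coefficients in every dimension depend on the solution of the Kato problem, elliptic~\cite{AHLMT} or parabolic~\cite{AEN2}. This includes the extensions in~\cite{HLM,HLMP}. The argument of~\cite{AEN} combines the square function and non-tangential estimates of~\cite{AEN2} with two Hodge decompositions, a sawtooth construction, a John--Nirenberg lemma for Carleson measures, and the $A_\infty$-criterion of~\cite{DPP}.

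The proof in this paper needs none of these tools. The place of the Kato estimate is taken by Proposition~\ref{square}, which we prove from the Pythagorean theorem and Caccioppoli's inequality. Apart from textbook energy methods, we rely only on the classical facts recalled in Sections~\ref{weak} and~\ref{pm}. These hold for all real elliptic coefficients, including those whose parabolic measure is singular.

\subsection{The coefficients}
Throughout, $A=A(x,t)$ is a real measurable $(n+1)\times(n+1)$ matrix with
\begin{equation}\label{ell}
A\xi\cdot\xi\ge\kappa|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|\qquad(\xi\in\R^{n+1}),
\end{equation}
where $0<\kappa\le\Lambda$. No symmetry or smoothness is assumed. We write $X=(\lambda,x)$ and $\nabla=\nabla_{\lambda,x}$, and we denote the standard basis by $e_0,\dots,e_n$. The first row of $A$ is
\[
a:=A^{T}e_0,\qquad\text{so that}\qquad A\xi\cdot e_0=a\cdot\xi .
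\]
Positive constants $c$, $C$, and those implicit in $\lesssim$, depend only on $n,\kappa,\Lambda$. Constants that also depend on the parameter $K$ introduced below are written $C_K$.

\subsection{Weak solutions}\label{weak}
A real function $u$ on an open subset of $\R^{n+2}$ is a \emph{solution} if $u,\nabla u\in L^2_{\mathrm{loc}}$ and \eqref{eq} holds in the sense of distributions. Solutions are continuous, and non-negative ones satisfy Harnack's inequality~\cite{Mo,Ar}: given two compact subsets of a cylinder in which $u\ge0$ is a solution, the first strictly earlier than the second, the supremum of $u$ on the first is at most a constant times its infimum on the second. The constant depends on $n,\kappa,\Lambda$ and on the configuration up to translations and parabolic dilations.

If $u>0$ is a solution, then by the chain rule $w=\log u$ satisfies, in the sense of distributions,
\begin{equation}\label{logeq}
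\partial_tw-\dv A\nabla w=A\nabla w\cdot\nabla w .
\end{equation}

\subsection{Parabolic measure}\label{pm}
Let $\Delta_r(x,t)=B(x,r)\times(t-r^2,t+r^2)$ and $A_r^+(x,t)=(4r,x,t+16r^2)$. For $f$ continuous and compactly supported on $\R^{n+1}$, the bounded solution in $\R^{n+2}_+$ that attains the boundary values $f$ continuously is given by
\[
u(P)=\iint f\dd\omega(P,\cdot).
\]
The Borel measures $\omega(P,\cdot)$ are the \emph{parabolic measure} of $\cH$. In the next definition, and whenever $\Delta_0$ appears, $\Delta_0=\Delta_{r_0}(x_0,t_0)$ is arbitrary and $\omega_0:=\omega(A^+_{4r_0}(x_0,t_0),\cdot)$.

\begin{defn}
We write $\omega\in A_\infty(\mathrm{d}x\dd t)$ if to each $\eps>0$ there corresponds $\delta>0$ such that, for all $\Delta=\Delta_r(x,t)\subset\Delta_0$ and all Borel sets $E\subset\Delta$,
\[
\omega_0(E)<\delta\,\omega_0(\Delta)\quad\Longrightarrow\quad|E|<\eps|\Delta| .
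\]
We write $\omega\in B_p(\mathrm{d}x\dd t)$ if $\omega_0$ has a density on $\Delta_0$ whose $L^p$-mean over each $\Delta\subset\Delta_0$ is at most a fixed multiple of its mean over $\Delta$. The Dirichlet problem $D_q$ is \emph{solvable} if each $f\in L^q(\R^{n+1})$ is the boundary limit, in $L^q$ and non-tangentially almost everywhere, of a solution whose non-tangential maximal function lies in $L^q$.
\end{defn}

We use two standard facts.

\begin{enumerate}
\item[(P1)] The measure $\omega_0$ is doubling on $\Delta_0$, and the change of pole inequality
\begin{equation}\label{pole}
\omega(A_r^+(x,t),E)\lesssim\frac{\omega_0(E)}{\omega_0(\Delta)}
\end{equation}
holds for Borel sets $E\subset\Delta=\Delta_r(x,t)\subset\Delta_0$. See~\cite{FSY,N1,HL}. Both properties are recorded without symmetry in~\cite[Section~3]{DPP}; the different normalization of the poles there is accounted for by Harnack's inequality.
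\item[(P2)] If $\omega\in A_\infty(\mathrm{d}x\dd t)$, then $\omega\in B_p(\mathrm{d}x\dd t)$ for some $p>1$, with $p$ and the constant controlled by the $A_\infty$ and doubling constants~\cite{CF}. Moreover, $B_p$ is equivalent to solvability of $D_q$, where $1/p+1/q=1$. See~\cite[Theorem~6.2]{N1}, and~\cite[Section~1.3]{AEN} for the remark that symmetry is not needed.
\end{enumerate}

\subsection{Statement of the main results}
We prove both main theorems of~\cite{AEN}.

\begin{thm}\label{main}
Let $A$ satisfy \eqref{ell}. For all $\Delta\subset\Delta_0$, all Borel sets $E\subset\Delta$ and all $\delta>0$,
\begin{equation}\label{quant}
\omega_0(E)<\delta\,\omega_0(\Delta)\quad\Longrightarrow\quad\frac{|E|}{|\Delta|}\le\frac{C}{\log(1+1/\delta)} .
\end{equation}
Thus $\omega\in A_\infty(\mathrm{d}x\dd t)$. Consequently $\omega\in B_p(\mathrm{d}x\dd t)$ for some $p\in(1,\infty)$, and $D_q$ is solvable for the dual exponent $q$. The exponent $p$ and all constants depend only on $n,\kappa,\Lambda$.
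\end{thm}

\begin{thm}\label{carleson}
Let $A$ satisfy \eqref{ell}, and let $u$ be a solution in $\R^{n+2}_+$ with $|u|\le1$. Then for every $\Delta=\Delta_r(x,t)$,
\[
\int_0^r\iint_\Delta|\nabla u|^2\,\lambda\dd x\dd t\dd\lambda\lesssim|\Delta| .
\]
\end{thm}

\subsection{Outline of the proof}
From now on we mostly omit Lebesgue measure from integrals. We put $\Delta_r=\Delta_r(0,0)$ and $T=(0,2)\times\Delta_2$.

\subsubsection*{Reduction to a logarithmic estimate}
Both theorems come from one local inequality.

\begin{lem}[Key Lemma]\label{key}
Let $u\ge1$ be a solution in a neighbourhood of $\overline T$, and let $w=\log u$. Then
\[
\iint_{\Delta_1}w(0,\cdot)+\int_0^{1/2}\iint_{\Delta_1}|\nabla w|^2\,\lambda\ \lesssim\ 1+\iiint_Tw .
\]
\end{lem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{carleson}]
By (P2), Theorem~\ref{main} follows from \eqref{quant}. By scaling and inner regularity we may assume that $\Delta=\Delta_1$ and that $E$ is compact. Let $P=A_1^+(0,0)=(4,0,16)$. By \eqref{pole} we have $\omega(P,E)<C\delta$, so there is a continuous, compactly supported $f\ge1_E$ with $\iint f\dd\omega(P,\cdot)\le C\delta$. The solution
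\[
u(Z):=1+\delta^{-1}\iint f\dd\omega(Z,\cdot)
\]
satisfies $u\ge1$ and $u(P)\lesssim1$, and its boundary values are at least $1+1/\delta$ on $E$.

A point $(\lambda,x,t)\in(0,3)\times\Delta_2$ is joined to $P$ by a forward Harnack chain with at most $C(1+|\log\lambda|)$ links. Hence $\log u\lesssim1+|\log\lambda|$ there. Since $A$ does not depend on $\lambda$, the Key Lemma applies to $u(\lambda+\eps,x,t)$ for $0<\eps<1$, and its right-hand side is bounded uniformly in $\eps$. Letting $\eps\to0$ gives $|E|\log(1+1/\delta)\lesssim1$, which is \eqref{quant}.

For Theorem~\ref{carleson}, scale so that $\Delta=\Delta_{1/2}$. Apply the Key Lemma to $2+u(\lambda+\eps,x,t)$, which takes values in $[1,3]$, and let $\eps\to0$ using Fatou's lemma.
\end{proof}

\subsubsection*{Construction of an effective conormal field}
For the heat equation, the Key Lemma follows by testing \eqref{logeq} with $\lambda$ times a cut-off. The square function appears on one side, and $\iiint\partial_\lambda w$, which yields the boundary term, on the other. For general $A$ we meet $a\cdot\nabla w$ in place of $\partial_\lambda w$, and $a$ is merely bounded.

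We therefore choose, for each cube $R$, the constant vector $b_R$ for which the mean of $(a-b_R)\cdot\nabla v$ over $R$ is smallest, uniformly over solutions $v$ of unit energy. Subdividing $R$ enlarges the space of solutions. Because of this monotonicity, the errors and the increments of $b_R$ are square summable over all scales. As $A$ is independent of $\lambda$, we may move the cubes to Whitney position, where the summability becomes a Carleson condition.

\subsubsection*{Proof of the logarithmic estimate}
We interpolate the $b_R$ to a smooth field $b=(b_\perp,b_\parallel)$ and use a test function close to $\lambda/b_\perp$. Then $a$ can be replaced by $b$. The normal component of $b$ produces the boundary term, and the tangential component is handled by an integration by parts.

\subsubsection*{Sources of the ideas}
Measuring a vector field against all solutions in a cube, and using Caccioppoli's inequality to bound the homogenization error by the defect in subadditivity, are ideas from quantitative homogenization. See Armstrong and Smart~\cite{AS}, Armstrong and Kuusi~\cite{AK} and, for parabolic equations, \cite{ABM,Lau}. Section~\ref{sec:proj} is a deterministic version, in which the only input is that a bounded monotone sequence has summable increments. Homogenization was applied to the absolute continuity of elliptic measure, for a class of rapidly oscillating coefficients, in~\cite{DGMQ}. Averaging over translates of a grid is a device of~\cite{GJ}.

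The integrations by parts in Section~\ref{sec:key}, including the division by $b_\perp$, follow the treatment of coefficients satisfying a Carleson condition in~\cite{KP,DPP0,HL,DH}. The weight $\lambda$ and the final absorption are as in~\cite{HKMP,AEN}. The use of $\log u$ goes back to Moser~\cite{Mo}, and logarithms of solutions appear in related boundary problems in~\cite{FLM,BES}.

\subsection{Organization of the paper}
Section~\ref{sec:tools} contains three energy lemmas. In Section~\ref{sec:proj} we define the vectors $b_R$ and prove the square function estimate. Section~\ref{sec:field} constructs the field $b$, and Section~\ref{sec:key} proves the Key Lemma.

\section{Technical tools}\label{sec:tools}

A \emph{cube} is a set $R=U\times I\subset\R^{n+2}$, where $U$ is an open axis-parallel cube in $\R^{n+1}$ of side $\ell(R)$ and $I$ is an open interval of length $\ell(R)^2$. We let $sR$ be the concentric cube with $\ell(sR)=s\ell(R)$. We write $\mean{g}_R$ for the mean of $g$ over $R$ and $\|g\|_R:=\mean{|g|^2}_R^{1/2}$. The space of solutions $v$ in $R$ with $v,\nabla v\in L^2(R)$ is $\cS(R)$.

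Given an integer $K$, the \emph{children} of $R$ are the $K^{n+3}$ cubes $R'$ of side $\ell(R)/K$ that tile $R$. The arithmetic mean over the children is denoted by $\Av_{R'}$.

By scaling, it suffices to prove statements about a single cube for the \emph{unit cube}, where $U=(-\frac12,\frac12)^{n+1}$ and $I=(-\frac12,\frac12)$. Fix $\chi\in C_0^\infty(U)$, equal to a positive constant on $\frac13U$, with $\int\chi^2\dd X=1$. Following~\cite{GS}, we use the time-dependent means
\[
\bar v(t):=\int v(X,t)\chi(X)^2\dd X .
\]

\begin{lem}[Poincar\'e and Caccioppoli]\label{PC}
If $R$ is the unit cube and $v\in\cS(R)$, then
\[
\mathrm{(i)}\quad\|v-\mean{v}_R\|_R\lesssim\|\nabla v\|_R,\qquad\qquad
\mathrm{(ii)}\quad\|\nabla v\|_{R/3}\lesssim\|v-\bar v\|_R .
\]
\end{lem}

\begin{proof}
The equation gives $\bar v'=-\int A\nabla v\cdot\nabla\chi^2\dd X$, so $\osc_I\bar v\lesssim\|\nabla v\|_R$. Poincar\'e's inequality in $U$ gives $\|v-\bar v\|_R\lesssim\|\nabla v\|_R$, and (i) follows.

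For (ii), test the equation $\cH(v-\bar v)=-\bar v'$ with $(v-\bar v)\chi^2\vartheta^2$, where $\vartheta\in C_0^\infty(I)$ equals $1$ on $\frac19I$. The right-hand side contributes nothing, because $\int(v-\bar v)\chi^2\dd X=0$ for almost every $t$. What remains is the usual Caccioppoli computation.
\end{proof}

The next lemma says that if the gradient of a solution has small means on small cubes, then it is small in the interior.

\begin{lem}\label{compact}
There is $K_0=K_0(n,\kappa,\Lambda)$ such that for all $K\ge K_0$, all cubes $R$ and all $v\in\cS(R)$,
\[
\|\nabla v\|_{R/3}^2\le\tfrac14\|\nabla v\|_R^2+K\Av_{R'}|\mean{\nabla v}_{R'}|^2 .
\]
\end{lem}

\begin{proof}
Otherwise, along a sequence $K\to\infty$, there are matrices satisfying \eqref{ell} and corresponding solutions $v_K$ in the unit cube that violate the inequality. Normalize them by $\mean{v_K}_R=0$ and $\|\nabla v_K\|_R=1$. Then $\|\nabla v_K\|_{R/3}>\frac12$ and $\Av_{R'}|\mean{\nabla v_K}_{R'}|^2\lesssim1/K$. The latter bound implies that $\nabla v_K\to0$ weakly in $L^2(R)$.

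By Lemma~\ref{PC}(i) and the equation, $v_K$ is bounded in $L^2(I;H^1(U))$ and $\partial_tv_K$ is bounded in $L^2(I;H^{-1}(U))$. By the Aubin--Lions lemma~\cite[Ch.~1, Theorem~5.1]{Li}, a subsequence converges in $L^2(R)$. Its limit depends only on $t$, so $\|v_K-\bar v_K\|_R\to0$. This contradicts Lemma~\ref{PC}(ii).
\end{proof}

\begin{lem}\label{affine}
For every cube $R$ and every $\xi\in\R^{n+1}$ there is $v\in\cS(R)$ with
\[
\mean{\nabla v}_R=\xi,\qquad\kappa\|\nabla v\|_R^2\le\mean{A\nabla v\cdot\xi}_R .
\]
In particular, $|\xi|\le\|\nabla v\|_R\lesssim|\xi|$.
\end{lem}

\begin{proof}
Let $v=\xi\cdot X+\varphi$, where $\varphi\in L^2(I;H^1_0(U))$ is the variational solution of $\cH\varphi=\dv(A\xi)$ with zero initial value. Then $\mean{\nabla\varphi}_R=0$. Testing with $\varphi$ gives $\mean{A\nabla v\cdot\nabla\varphi}_R\le0$, that is, $\mean{A\nabla v\cdot\nabla v}_R\le\mean{A\nabla v\cdot\xi}_R$.
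\end{proof}

\section{Projections and the square function estimate}\label{sec:proj}

By Lemma~\ref{PC}(i), the space $\cG(R):=\{\nabla v:v\in\cS(R)\}$ is closed in $L^2(R;\R^{n+1})$. Let $\Pi_R$ be the orthogonal projection onto it. For a constant vector $\xi$ and $v$ as in Lemma~\ref{affine}, we have $|\xi|^2=\mean{\Pi_R\xi\cdot\nabla v}_R\lesssim|\xi|\,\|\Pi_R\xi\|_R$. Thus
\begin{equation}\label{coercive}
c|\xi|\le\|\Pi_R\xi\|_R\le|\xi| ,
\end{equation}
and the following least squares problem has a unique solution.

\begin{defn}
Let $b_R\in\R^{n+1}$ be the minimizer of $\xi\mapsto\|\Pi_R(a-\xi)\|_R$. Put
\[
Y_R:=\Pi_R(a-b_R),\qquad\gamma_R:=\|Y_R\|_R .
\]
\end{defn}

By minimality, $Y_R$ is orthogonal to every $\Pi_R\xi$, and hence to every constant $\xi$. Therefore
\begin{equation}\label{normal}
\mean{Y_R}_R=0,\qquad\|\Pi_R(a-\xi)\|_R^2=\gamma_R^2+\|\Pi_R(b_R-\xi)\|_R^2 .
\end{equation}
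Taking $\xi=0$ and using \eqref{coercive}, we get $|b_R|+\gamma_R\lesssim1$. By the definition of $Y_R$,
\begin{equation}\label{flux}
|\mean{(a-b_R)\cdot\nabla v}_R|\le\gamma_R\|\nabla v\|_R\qquad(v\in\cS(R)).
\end{equation}
The solution of Lemma~\ref{affine} with $\xi=e_0$ satisfies $\mean{a\cdot\nabla v}_R\ge\kappa$. Inserting it in \eqref{flux} gives
\begin{equation}\label{positive}
b_R\cdot e_0\ge\kappa-C\gamma_R .
\end{equation}

Estimate \eqref{flux} passes to logarithms, with a quadratic error.

\begin{lem}\label{logflux}
Let $u>0$ be a solution in a neighbourhood of $\overline{3R}$, and let $w=\log u$. Then
\[
\Big|\iiint_R(a-b_R)\cdot\nabla w\Big|\lesssim\gamma_R^2\,\frac{|R|}{\ell(R)}+\ell(R)\iiint_{3R}|\nabla w|^2 .
\]
\end{lem}

\begin{proof}
Let $R$ be the unit cube and $m^2:=\iiint_{3R}|\nabla w|^2$. If $m\ge1$, the left-hand side is at most $Cm\le Cm^2$. So assume that $m<1$.

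Testing \eqref{logeq} with $\chi^2$ gives $\int_{-2}^2|\bar w'|\dd t\lesssim m+m^2\le2$. By Harnack's inequality,
\[
\bar w(-2)-C\le w\le\bar w(2)+C\quad\text{in }R .
\]
Hence $\osc_Rw\lesssim1$. Multiply $u$ by a constant so that $\mean{u}_R=1$; this does not change $\nabla w$. Then $u\lesssim1$ in $R$, so $\|\nabla u\|_R\lesssim m$, and Lemma~\ref{PC}(i) gives $\|u-1\|_R\lesssim m$. Since $\nabla w=\nabla u+(1-u)\nabla w$, it follows from \eqref{flux} that
\[
|\mean{(a-b_R)\cdot\nabla w}_R|\lesssim\gamma_Rm+m^2\lesssim\gamma_R^2+m^2 .\qedhere
\]
\end{proof}

For the rest of this section and in the next one, $K\ge K_0$ is a power of $3$, and $A$ is periodic in $(x,t)$, that is, defined on the torus $\bT:=\R^{n+1}/(10\mathbb Z)^{n+1}$.

The \emph{base} of a cube is its projection to the $(x,t)$-variables. Since $A$ is independent of $\lambda$, the quantities $b_R$ and $\gamma_R$ depend only on the base of $R$. The same holds for $\|\Pi_Rg\|_R$ when $g$ is a linear combination of $a,e_0,\dots,e_n$. For any quantity $F(R)$ of this kind, let $\bE_jF(R)$ be its mean over all cubes of side $K^{-j}$, with the centre of the base uniformly distributed on $\bT$. If $R'$ is the child of $R$ in any fixed relative position, then by translation invariance
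\begin{equation}\label{shift}
\bE_jF(R')=\bE_{j+1}F(R).
\end{equation}

All quantities that we average are measurable. Indeed, by polarization they are continuous functions of finitely many numbers of the form
\[
\|\Pi_Rg\|_R=\sup\{\mean{g\cdot\nabla v}_R:\ v\in\cS(R),\ \|\nabla v\|_R\le1\}.
\]
This supremum is upper semicontinuous under translations of $R$, by Lemma~\ref{PC}(i) and weak compactness in $L^2$.

\begin{prop}\label{square}
We have
\[
\sum_{j\ge0}\bE_j\Big(\gamma_R^2+\Av_{R'}|b_R-b_{R'}|^2\Big)\le C_K .
\]
\end{prop}

\begin{proof}
The restriction of $\Pi_Rg$ to a child $R'$ belongs to $\cG(R')$. Hence $\mean{\Pi_{R'}g\cdot\Pi_Rg}_{R'}=\mean{g\cdot\Pi_Rg}_{R'}$, and expanding the square gives
\begin{equation}\label{pyth}
D_R(g):=\Av_{R'}\|\Pi_{R'}g-\Pi_Rg\|_{R'}^2=\Av_{R'}\|\Pi_{R'}g\|_{R'}^2-\|\Pi_Rg\|_R^2 .
\end{equation}
For $g\in\{a,e_0,\dots,e_n\}$ the sum $\sum_j\bE_jD_R(g)$ telescopes by \eqref{shift}, so it is at most $\|g\|_\infty^2$. Since $D_R^{1/2}$ is a seminorm and $|b_R|\lesssim1$, the numbers $d_R:=D_R(a-b_R)$ satisfy
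\[
\sum_j\bE_jd_R\lesssim1 .
\]

Next put $\pi_R:=\Av_{R'}|b_R-b_{R'}|^2$ and $s_j:=\bE_j\gamma_R^2\lesssim1$. By \eqref{pyth}, and by \eqref{normal} and \eqref{coercive} on each child,
\[
d_R=\Av_{R'}\Big(\gamma_{R'}^2+\|\Pi_{R'}(b_{R'}-b_R)\|_{R'}^2\Big)-\gamma_R^2\ \ge\ c\,\pi_R+\Av_{R'}\gamma_{R'}^2-\gamma_R^2 .
\]
Thus $c\,\bE_j\pi_R\le\bE_jd_R+s_j-s_{j+1}$. This telescopes as well, and
\[
\sum_j\bE_j\pi_R\lesssim1 .
\]

It remains to sum the $s_j$. On $R'$ we have
\[
Y_R-Y_{R'}=(\Pi_R-\Pi_{R'})(a-b_R)+\Pi_{R'}(b_{R'}-b_R),
\]
and therefore
\begin{equation}\label{close}
\Av_{R'}\|Y_R-Y_{R'}\|_{R'}^2\le2(d_R+\pi_R).
\end{equation}
As $\mean{Y_{R'}}_{R'}=0$, it follows that $\Av_{R'}|\mean{Y_R}_{R'}|^2\le2(d_R+\pi_R)$. The cube $R/3$ is tiled by a fixed proportion of the children of $R$. Using \eqref{close}, and then Lemma~\ref{compact} for $Y_R\in\cG(R)$, we find that the mean over these children satisfies
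\[
\Av_{R'\subset R/3}\gamma_{R'}^2\le2\|Y_R\|_{R/3}^2+C(d_R+\pi_R)\le\tfrac12\gamma_R^2+C_K(d_R+\pi_R).
\]
By \eqref{shift}, this yields $s_{j+1}\le\frac12s_j+C_K\bE_j(d_R+\pi_R)$. Summing over $0\le j\le M$, absorbing, and letting $M\to\infty$ gives $\sum_js_j\le C_K$.
\end{proof}

\section{A Whitney decomposition and an adapted vector field}\label{sec:field}

\begin{lem}\label{field}
On the slab $(0,1)\times\R^{n+1}$ there are a tiling $\cW$ by cubes, a smooth field $b=(b_\perp,b_\parallel)$ with values in $\R\times\R^n$, and a function $\beta$ that is constant on each cube of $\cW$, with the following properties.
\begin{enumerate}
\item[(i)] On $R\in\cW$ we have $K\ell(R)\le\lambda\le K^2\ell(R)$. Each point lies in at most $C$ of the cubes $3R$, $R\in\cW$.
\item[(ii)] We have $b_\perp\ge\kappa$, $|b|\le C$ and $\lambda|\partial_\lambda b|\le C/\log K$.
\item[(iii)] On $R\in\cW$,
\[
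\gamma_R+|b-b_R|+\lambda|\nabla b|+\lambda^2|\nabla^2b|+\lambda^2|\partial_tb|\le\beta\le C_K .
\]
\item[(iv)] We have $\displaystyle\int_0^1\iint_{\Delta_2}\frac{\beta^2}{\lambda}\le C_K$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $K$ is odd, each cube $R$ is a child of $KR$. Put
\[
\beta_R:=\gamma_R+\max\{|b_S-b_R|:\ S\text{ is a child or a grandchild of }KR\}.
\]
Each $|b_S-b_R|$ is bounded by a sum of at most three differences between a parent and a child. Proposition~\ref{square} and \eqref{shift} therefore give $\sum_{j\ge2}\bE_j\beta_R^2\le C_K$. We write $b_Q$ and $\beta_Q$ for $b_R$ and $\beta_R$ when $Q$ is the base of $R$.

For $z\in\bT$, let $\cD_j$ be the grid of bases of side $K^{-j}$ one of which is centred at $z$. These grids are periodic, and they are nested because $K$ is odd. The mean over $z$ of
\begin{equation}\label{grid}
\sum_{j\ge2}\ \sum_{Q\in\cD_j\text{ modulo periods}}\beta_Q^2\,|Q|
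\end{equation}
equals $|\bT|\sum_{j\ge2}\bE_j\beta_R^2$. Fix $z$ so that \eqref{grid} is at most $C_K$.

For $j\ge2$, tile the layer $K^{1-j}<\lambda<K^{2-j}$ by cubes of side $K^{-j}$ with bases in $\cD_j$. This defines $\cW$. Property (i) holds because $3R$ meets only the layer of $R$ and the two adjacent ones.

Let $\tilde b_Q$ be $b_Q$ with its first component replaced by $\max(b_Q\cdot e_0,\kappa)$. This operation does not increase distances, and $|\tilde b_Q-b_Q|\lesssim\beta_Q$ by \eqref{positive}. Let $B_j(x,t)$ be the convolution of $\sum_{Q\in\cD_j}\tilde b_Q1_Q$ with a standard non-negative parabolic mollifier supported in the base of side $K^{-j}$ centred at the origin. Fix a smooth $\theta:\R\to[0,1]$ that vanishes near $(-\infty,0]$ and equals $1$ near $[1,\infty)$. On the $j$th layer set
\[
b:=\theta_jB_j+(1-\theta_j)B_{j+1},\qquad\theta_j(\lambda):=\theta(j-1+\log_K\lambda).
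\]
The pieces join smoothly. Property (ii) holds because $b$ is a convex combination of the $\tilde b_Q$ and $\lambda|\theta_j'|\le C/\log K$.

Let $R\in\cW$ have base $Q\in\cD_j$. On $Q$, the functions $B_j$ and $B_{j+1}$ involve only the vectors $\tilde b_S$ with $S\in\cD_j\cup\cD_{j+1}$ and $S\subset KQ$. All of these lie within $\beta_Q$ of $\tilde b_Q$. Subtracting the constant $\tilde b_Q$ before differentiating, we obtain (iii) with $\beta:=C_K\beta_Q$ on $R$. Each layer has measure $\log K$ with respect to $\mathrm{d}\lambda/\lambda$, so (iv) follows from the bound on \eqref{grid}.
\end{proof}

\section{Proof of the Key Lemma}\label{sec:key}

The statement involves $A$ only near $\overline{\Delta_2}\subset(-5,5)^{n+1}$. We may therefore replace $A$ by the periodic extension of its restriction to $(-5,5)^{n+1}$, and use Lemma~\ref{field}. The parameter $K$ will be chosen large at the end. All triple integrals without a specified domain are over $T$.

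Fix $\zeta\in C_0^\infty((-1,1)\times\Delta_{3/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,\frac12]\times\Delta_1$. Let $T':=(0,\frac32)\times\Delta_{7/4}$. For large $K$ we have $3R\subset T'$ whenever $R\in\cW$ meets $\supp\zeta$. Put
\[
J:=\iiint|\nabla w|^2\,\zeta\lambda,\qquad N:=1+\iiint w .
\]
Both are finite, since $w$ is bounded on $T$ and $\nabla w\in L^2(T)$. We must show that $J+\iint_{\Delta_1}w(0,\cdot)\lesssim N$. Recall that $w\ge0$. By \eqref{logeq},
\begin{equation}\label{test}
\iiint(A\nabla w\cdot\nabla w)\,\psi=\iiint A\nabla w\cdot\nabla\psi-w\,\partial_t\psi\qquad(\psi\in C_0^\infty(T)).
\end{equation}

The supports of the functions $\psi$, $\Psi$ and $V$ used below reach $\{\lambda=0\}$. To justify the three identities in which they occur, first multiply them by $\theta(\lambda/\eps)$, with $\theta$ as in Section~\ref{sec:field}. By Lemma~\ref{field}(iii), every factor that then multiplies $w$, $\nabla w$ or $A\nabla w\cdot\nabla w$ in those identities is bounded uniformly in $\eps$. Dominated convergence allows us to let $\eps\to0$.

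\subsection*{Step 1: Error terms}
Take $\psi=\lambda^2\phi^2$ in \eqref{test}, where $\phi\in C_0^\infty((-2,2)\times\Delta_2)$ equals $1$ on $T'$. Ellipticity and Young's inequality give
\begin{equation}\label{crude}
\iiint_{T'}|\nabla w|^2\lambda^2\lesssim N .
\end{equation}
Call a function $h$ on $T$ \emph{negligible} if $|h|\le C_K(\beta\zeta+\lambda1_{T'})$. For such $h$, the Cauchy--Schwarz inequality, Lemma~\ref{field}(iv) and \eqref{crude} yield
\begin{equation}\label{negl}
\iiint|h|\,|\nabla w|\le C_K(J^{1/2}+N).
\end{equation}

\subsection*{Step 2: Testing the equation}
Let $\alpha:=1/b_\perp$. By Lemma~\ref{field}(ii) we have $c\le\alpha\le C$, and $\lambda|\partial_\lambda\alpha|\le\alpha$ if $K$ is large. Put $\Psi:=\frac12\lambda^2\alpha\zeta$ and take $\psi=\partial_\lambda\Psi$ in \eqref{test}. After an integration by parts in $\lambda$ in the last term,
\begin{equation}\label{identity}
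\iiint(A\nabla w\cdot\nabla w)\,\partial_\lambda\Psi=\iiint A\nabla w\cdot\nabla\partial_\lambda\Psi+\partial_\lambda w\,\partial_t\Psi .
\end{equation}
Here
\[
\partial_\lambda\Psi=\lambda\zeta\big(\alpha+\tfrac12\lambda\partial_\lambda\alpha\big)+\tfrac12\lambda^2\alpha\,\partial_\lambda\zeta\ \ge\ c\lambda\zeta-C\lambda^21_{T'} .
\]
The functions $\nabla\partial_\lambda\Psi-\alpha\zeta e_0$ and $\partial_t\Psi$ are negligible. Indeed, by Lemma~\ref{field}(iii), the terms with a derivative on $\zeta$ are bounded by $C_K\lambda1_{T'}$. All remaining terms have a derivative on $\alpha$ and are bounded by $C_K\beta\zeta$. Hence \eqref{crude}, \eqref{negl} and \eqref{identity} give
\begin{equation}\label{one}
cJ\le\iiint\alpha\zeta\,a\cdot\nabla w+C_K(J^{1/2}+N).
\end{equation}

\subsection*{Step 3: Replacing $a$ by $b$}
For $R\in\cW$ let $\sigma_R:=\inf_R\alpha\zeta$. On $R$,
\[
0\le\alpha\zeta-\sigma_R\le\zeta\osc_R\alpha+C\osc_R\zeta\le C_K(\beta\zeta+\lambda1_{T'}).
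\]
Since also $|b-b_R|\le\beta$, the function equal to $\alpha\zeta(a-b)-\sigma_R(a-b_R)$ on each $R\in\cW$ is negligible. By Lemma~\ref{logflux},
\[
\sum_{R\in\cW}\sigma_R\Big|\iiint_R(a-b_R)\cdot\nabla w\Big|\lesssim\sum_{R\in\cW}\sigma_R\gamma_R^2\frac{|R|}{\ell(R)}+\sum_{R\in\cW}\sigma_R\,\ell(R)\iiint_{3R}|\nabla w|^2 ,
\]
where only cubes with $3R\subset T'$ contribute.

The first sum on the right is at most $C_K$, by Lemma~\ref{field}(i), (iii) and (iv). For the second, note that on $3R$ we have $\ell(R)\le\lambda/(K-1)$ and $\sigma_R\lesssim\zeta+\ell(R)$. Thus $\sigma_R\ell(R)\lesssim K^{-1}\zeta\lambda+\lambda^2$ there. By bounded overlap and \eqref{crude}, the second sum is at most $CK^{-1}J+CN$. We conclude that
\begin{equation}\label{two}
\iiint\alpha\zeta\,(a-b)\cdot\nabla w\le\frac CK\,J+C_K(J^{1/2}+N).
\end{equation}

\subsection*{Step 4: The boundary term}
Since $\alpha b_\perp=1$,
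\[
\iiint\alpha\zeta\,b\cdot\nabla w=\iiint\zeta\,\partial_\lambda w+\iiint\alpha\zeta\,b_\parallel\cdot\nabla_xw .
\]
The first integral on the right is
\[
-\iint_{\Delta_2}(\zeta w)(0,\cdot)-\iiint w\,\partial_\lambda\zeta\ \le\ -\iint_{\Delta_1}w(0,\cdot)+CN .
\]
For the second, let $V:=\lambda\alpha\zeta\,b_\parallel$. Moving both derivatives onto $V$ and back in the opposite order shows that
\[
\iiint\partial_\lambda V\cdot\nabla_xw=\iiint(\dv_xV)\,\partial_\lambda w .
\]
By Lemma~\ref{field}(iii), both $\partial_\lambda V-\alpha\zeta b_\parallel$ and $\dv_xV$ are negligible. So \eqref{negl} controls the second integral, and
\begin{equation}\label{three}
\iiint\alpha\zeta\,b\cdot\nabla w\le-\iint_{\Delta_1}w(0,\cdot)+C_K(J^{1/2}+N).
\end{equation}

\subsection*{Conclusion}
Combining \eqref{one}, \eqref{two} and \eqref{three}, we obtain
\[
cJ+\iint_{\Delta_1}w(0,\cdot)\le\frac CK\,J+C_K(J^{1/2}+N),
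\]
where $c$ and $C$ do not depend on $K$. Fix $K$, depending only on $n,\kappa,\Lambda$, so large that the earlier requirements hold and $C/K\le c/2$. Since $J<\infty$ and $N\ge1$, Young's inequality gives
\[
J+\iint_{\Delta_1}w(0,\cdot)\lesssim N .
\]
This proves the Key Lemma, and with it Theorems~\ref{main} and~\ref{carleson}.\qed

\begin{thebibliography}{99}

\bibitem{ABM} S.~Armstrong, A.~Bordas and J.-C.~Mourrat, \emph{Quantitative stochastic homogenization and regularity theory of parabolic equations}, Anal. PDE \textbf{11} (2018), 1945--2014.

\bibitem{AK} S.~Armstrong and T.~Kuusi, \emph{Elliptic homogenization from qualitative to quantitative}, arXiv:2210.06488.

\bibitem{AS} S.~Armstrong and C.~Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 423--481.

\bibitem{Ar} D.~G.~Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1968), 607--694.

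\bibitem{AEN} P.~Auscher, M.~Egert and K.~Nystr\"om, \emph{The Dirichlet problem for second order parabolic operators in divergence form}, J. \'Ec. polytech. Math. \textbf{5} (2018), 407--441; arXiv:1611.00944.

\bibitem{AEN2} P.~Auscher, M.~Egert and K.~Nystr\"om, \emph{$L^2$ well-posedness of boundary value problems for parabolic systems with measurable coefficients}, J. Eur. Math. Soc. \textbf{22} (2020), 2943--3058.

\bibitem{AHLMT} P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh and P.~Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. \textbf{156} (2002), 633--654.

\bibitem{BES} S.~Bortz, M.~Egert and O.~Saari, \emph{A stability result for parabolic measures of operators with singular drifts}, arXiv:2412.09301.

\bibitem{CNS} A.~Castro, K.~Nystr\"om and O.~Sande, \emph{Boundedness of single layer potentials associated to divergence form parabolic equations with complex coefficients}, arXiv:1511.03600.

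\bibitem{CF} R.~Coifman and C.~Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{Da} B.~Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. \textbf{65} (1977), 275--288.

\bibitem{DGMQ} G.~David, A.~Gloria, S.~Mayboroda and S.~Qi, \emph{Periodic homogenization and harmonic measures}, arXiv:2504.17396.

\bibitem{DH} M.~Dindo\v{s} and S.~Hwang, \emph{The Dirichlet boundary problem for second order parabolic operators satisfying a Carleson condition}, Rev. Mat. Iberoam. \textbf{34} (2018), 767--810.

\bibitem{DPP0} M.~Dindo\v{s}, S.~Petermichl and J.~Pipher, \emph{The $L^p$ Dirichlet problem for second order elliptic operators and a $p$-adapted square function}, J. Funct. Anal. \textbf{249} (2007), 372--392.

\bibitem{DPP} M.~Dindo\v{s}, S.~Petermichl and J.~Pipher, \emph{BMO solvability and the $A_\infty$ condition for second order parabolic operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 1155--1180; arXiv:1510.05813.

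\bibitem{FSY} E.~Fabes, M.~Safonov and Y.~Yuan, \emph{Behavior near the boundary of positive solutions of second order parabolic equations.~II}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4947--4961.

\bibitem{FSa} E.~Fabes and S.~Salsa, \emph{Estimates of caloric measure and the initial-Dirichlet problem for the heat equation in Lipschitz cylinders}, Trans. Amer. Math. Soc. \textbf{279} (1983), 635--650.

\bibitem{FLM} J.~Feneuil, L.~Li and S.~Mayboroda, \emph{Green functions and smooth distances}, Math. Ann. \textbf{389} (2024).

\bibitem{GJ} J.~Garnett and P.~Jones, \emph{BMO from dyadic BMO}, Pacific J. Math. \textbf{99} (1982), 351--371.

\bibitem{GS} M.~Giaquinta and M.~Struwe, \emph{On the partial regularity of weak solutions of nonlinear parabolic systems}, Math. Z. \textbf{179} (1982), 437--451.

\bibitem{HKMP} S.~Hofmann, C.~Kenig, S.~Mayboroda and J.~Pipher, \emph{Square function/non-tangential maximal function estimates and the Dirichlet problem for non-symmetric elliptic operators}, J. Amer. Math. Soc. \textbf{28} (2015), 483--529.

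\bibitem{HLM} S.~Hofmann, P.~Le and A.~Morris, \emph{Carleson measure estimates and the Dirichlet problem for degenerate elliptic equations}, arXiv:1711.04896.

\bibitem{HL} S.~Hofmann and J.~Lewis, \emph{The Dirichlet problem for parabolic operators with singular drift terms}, Mem. Amer. Math. Soc. \textbf{151} (2001), no.~719.

\bibitem{HLMP} S.~Hofmann, L.~Li, S.~Mayboroda and J.~Pipher, \emph{The Dirichlet problem for elliptic operators having a BMO anti-symmetric part}, arXiv:1908.08587.

\bibitem{JK} D.~Jerison and C.~Kenig, \emph{The Dirichlet problem in non-smooth domains}, Ann. of Math. \textbf{113} (1981), 367--382.

\bibitem{KKPT} C.~Kenig, H.~Koch, J.~Pipher and T.~Toro, \emph{A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations}, Adv. Math. \textbf{153} (2000), 231--298.

\bibitem{KP} C.~Kenig and J.~Pipher, \emph{The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. \textbf{45} (2001), 199--217.

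\bibitem{Lau} A.~Lau, \emph{Coarse-graining and quantitative stochastic homogenization of parabolic equations in high contrast}, arXiv:2604.07528.

\bibitem{Li} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{Mo} J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{N1} K.~Nystr\"om, \emph{The Dirichlet problem for second order parabolic operators}, Indiana Univ. Math. J. \textbf{46} (1997), 183--245.

\bibitem{N2} K.~Nystr\"om, \emph{Solvability of the $L^2$ Dirichlet problem for parabolic operators with spatially periodic coefficients}, arXiv:2609.11626.

\bibitem{N3} K.~Nystr\"om, \emph{A counterexample to the global $L^2$ Dirichlet estimate for parabolic equations with symmetric coefficients}, arXiv:2612.14813.

\end{thebibliography}

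\end{document}
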